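\documentclass{llncs}
\usepackage{amssymb}
\usepackage{amsmath}

\spnewtheorem{mylemma}[theorem]{Lemma}{\bf}{\it}
\newcommand{\Z}{\mathbb{Z}_2}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sd}{\mathrm{Sd}}
\newcommand{\Sub}[1]{\mbox{\textsl{Sub}$_{#1}$}}
\begin{document}

\mainmatter
\title{Cleaning Graphs Is Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study \textsc{Induced Subgraph Isomorphism} with the parameter
$k=|V(G)|-|V(H)|$, that is, the task of ``cleaning'' an $n$-vertex graph $G$ by
deleting $k$ vertices so that a copy of a given graph $H$ remains. The case
$k=0$ is \textsc{Graph Isomorphism}. We show that the problem is intractable
for reasons independent of the cost of testing isomorphism. It is equivalent to
guessing $k\log n$ bits, computing a graph from them by Boolean formulas, and
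testing whether the result is isomorphic to a given graph. Consequently, it is
W[SAT]-hard, and under the Strong Exponential Time Hypothesis it has no
$O(n^{k-\varepsilon})$ time algorithm for any fixed $k\geq 3$. This holds even
for split graphs and for bipartite graphs of large girth. For graphs of maximum
degree three, where isomorphism is decidable in polynomial time, we rule out
running time $f(k)n^{o(k)}$ under the Exponential Time Hypothesis. We also
classify the problem on all classes defined by one forbidden induced subgraph.
\end{abstract}

\section{Introduction}

Comparing two graphs is a basic algorithmic task, and in applications one of
them often contains a few errors. If the errors are superfluous vertices, then
we arrive at the \textsc{Induced Subgraph Isomorphism} problem, which asks
whether a graph $G$ has an induced subgraph isomorphic to a graph $H$. This
problem is NP-hard, so it is natural to look for a parameter $k$ that makes it
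\emph{fixed-parameter tractable} (FPT), meaning solvable in time $f(k)n^{O(1)}$
for $n=|V(G)|$. The parameter $|V(H)|$ achieves this when $G$ is planar
\cite{eppstein} or has bounded degree \cite{random-separation}, but in general
it leads to a W[1]-hard problem, as \textsc{Clique} is a special case.

When there are few errors, the appropriate parameter is their number
$k=|V(G)|-|V(H)|$. Following Marx and Schlotter \cite{ms-cleaning,ms-interval},
we write \textsc{Cleaning}$(\mathcal{H},\mathcal{G})$ for the problem with this
parameter, restricted to $H\in\mathcal{H}$ and $G\in\mathcal{G}$. A dash stands
for the class of all graphs. The problem is FPT if $H$ is a grid
\cite{diaz-thilikos}, if $H$ is a tree \cite{ms-cleaning}, if both graphs are
planar and $H$ is 3-connected \cite{ms-cleaning}, and if both are interval
graphs \cite{ms-interval}.

The reason given in \cite{ms-interval} for restricting the input graphs is that
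the case $k=0$ of \textsc{Cleaning}$(-,-)$ is \textsc{Graph Isomorphism}. This
raises the question whether isomorphism testing is the only obstacle. It would
be a weak one: isomorphism can be decided in quasipolynomial time
\cite{babai}, and in polynomial time for graphs of bounded degree \cite{luks}.
Moreover, some related problems do become FPT in the presence of an isomorphism
oracle \cite{small-weight}. On the other hand, it is W[1]-hard to delete $k$
vertices so as to obtain \emph{some} regular graph of a given degree
\cite{mathieson-szeider}. A single target graph is more difficult to handle in
a reduction, since $H$ has to be written down without knowing the solution.
Thus, the deleted vertices must carry out a computation and leave no trace of
which vertices they were. We are not aware of an earlier lower bound for
\textsc{Cleaning}$(-,-)$ that excludes an FPT algorithm in the event that
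isomorphism is easy.

Here we answer the question in the negative. In Sect.~\ref{sect_hard} we state
that \textsc{Cleaning}$(-,-)$ is equivalent to a generic problem, in which
$k\log n$ bits are guessed, a graph is computed from them by arbitrary
formulas, and this graph is compared with a given one. We deduce that cleaning
is W[SAT]-hard, hence W[$t$]-hard for every $t$, and that the factor $n^k$ spent
on trying all vertex sets is essentially unavoidable under the Strong
Exponential Time Hypothesis. These results hold for split graphs and for
induced subgraphs of subdivided graphs. In particular, they apply to chordal
graphs and to 2-interval graphs, two standard generalizations of interval
graphs. The reduction is given in Sect.~\ref{sect_guess}. In
Sect.~\ref{sect_cubic} we prove that graphs of maximum degree three require time
$n^{\Omega(k)}$ under the Exponential Time Hypothesis, while Luks' algorithm
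\cite{luks} gives the upper bound $n^{k+O(1)}$. We do not prove W[1]-hardness in
this case, and our reductions say nothing about planar graphs. Finally,
Sect.~\ref{sect_cograph} completes a dichotomy for the classes with one
forbidden induced subgraph.

Our construction uses several known ideas. The parity gadget is due to Cai,
F\"urer, and Immerman \cite{cfi}, and Tor\'an \cite{toran} composed such gadgets
into circuits to prove hardness results for \textsc{Graph Isomorphism}. Arvind
et al.\ \cite{fixing} encoded $k\log n$ Boolean variables by $k$ vertices in their
study of fixing sets. We evaluate formulas by Barrington's theorem
\cite{barrington}, and we hide the intermediate values in the same way as
Kilian \cite{kilian}. That the deletion of a vertex may leave little trace is
familiar from graph reconstruction, see the constructions of pseudosimilar
vertices surveyed in \cite{lauri} and the graphs with many common cards in
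\cite{ivanov}. Our contribution is a gadget in which $k$ deletions select an
assignment, and the remaining graph retains prescribed affine functions of this
assignment and nothing else.

\section{Notation and preliminaries}

We let $[n]=\{1,\dots,n\}$, and $\Z$ is the field with two elements. Graphs are
finite and simple. A \emph{colored graph} has a color on each vertex, and
isomorphisms of colored graphs have to preserve the colors. The automorphism
group of $X$ is $\Aut(X)$. In a \emph{binary tree} there is a root, and each inner
node has exactly two children, which are not ordered. Permutations are composed
from right to left. A \emph{solution} for an instance $(H,G)$ of \textsc{Cleaning}
is a set $S\subseteq V(G)$ with $G-S\cong H$, and we consider the problem of
deciding whether a solution exists.

The class \textsl{Split} consists of the graphs whose vertex set is the union of
a clique and an independent set, and \textsl{Subcubic} consists of the graphs of
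maximum degree at most three. The \emph{$r$-subdivision} of a graph is obtained
by replacing each edge with a path having $r$ inner vertices. We write \Sub{r}
for the class of induced subgraphs of $r$-subdivisions. Such graphs have no
cycle shorter than $3(r+1)$, and they are bipartite if $r$ is odd. Split graphs
are chordal. Graphs in \Sub{1} are 2-interval graphs: represent the original
vertices by disjoint intervals, and each subdividing vertex by two points.

We refer to \cite{flum-grohe} for parameterized complexity. The problem of
deciding whether a Boolean formula has a satisfying assignment with exactly $k$
true variables is complete for W[SAT], and this class contains W[$t$] for every
$t$. The Exponential Time Hypothesis (ETH) implies that for some
$\varepsilon>0$, 3-SAT with $m$ clauses cannot be solved in time
$O(2^{\varepsilon m})$ \cite{ipz}. The Strong Exponential Time Hypothesis (SETH)
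says that for every $\varepsilon>0$ there is a $w$ such that $w$-SAT with $\nu$
variables cannot be solved in time $O(2^{(1-\varepsilon)\nu})$ \cite{ip}.

We will work with $kd$ variables $x_t$, indexed by the pairs
$t=(i,j)\in[k]\times[d]$. The indices with first coordinate $i$ form
\emph{block}~$i$. An \emph{assignment} is a tuple $x=(x_1,\dots,x_k)$ with
$x_i=(x_{(i,1)},\dots,x_{(i,d)})\in\Z^d$. Formulas are built from variables and
constants using $\wedge$, $\vee$, and $\neg$. Let us fix a 5-cycle $\sigma$ in the
symmetric group $S_5$. Balancing a formula by Spira's method and then applying
Barrington's construction yields the following.

\begin{theorem}[\cite{barrington,spira}]
\label{barrington}
Given a formula $\psi$, one can compute in polynomial time a sequence of
functions $\pi_1,\dots,\pi_L$ from assignments to $S_5$, each depending on at most
one variable, such that $\pi_L(x)\cdots\pi_1(x)$ equals $\sigma$ if $x$ satisfies
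$\psi$, and equals $\id$ otherwise.
\end{theorem}

A \emph{2-group} is a group whose order is a power of 2. For a permutation group
given by generators, we can compute in polynomial time its orbits, elements
mapping a point to the other points of its orbit, and generating sets of
polynomial size for point stabilizers. If a 2-group acts transitively on a set
with at least two elements, then it preserves a partition of this set into two
halves. Such a partition, and the subgroup of index 2 that fixes both halves,
can also be found in polynomial time \cite{luks,seress}.

\section{Hardness results}
\label{sect_hard}

In this section we state our main theorem and derive its consequences. We
compare cleaning with the following problem, which we call \textsc{Guessed
Isomorphism}. The input consists of positive integers $k$ and $d$, a graph $H_0$
on the vertex set $[q]$ with $q\geq2$, and a formula $\psi_e$ on our $kd$ variables
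for each two-element set $e\subseteq[q]$. The numbers $k$ and $2^d$ are written in
unary, and the parameter is $k$. For an assignment $x$, let $G_x$ be the graph on
$[q]$ whose edges are those $e$ for which $x$ satisfies $\psi_e$. The question is
whether $G_x\cong H_0$ for some $x$. We write $s$ for $kd$ plus the total length of
the formulas.

\begin{theorem}
\label{main}
Let $\mathcal{C}$ be \textsl{Split}, or \Sub{r} for some fixed $r\geq1$.\\
(1) An instance of \textsc{Cleaning}$(-,-)$ with positive parameter can be
transformed in polynomial time into an equivalent instance of \textsc{Guessed
Isomorphism} with the same parameter.\\
(2) An instance of \textsc{Guessed Isomorphism} can be transformed in time
$4^ds^{O(1)}$ into an equivalent instance $(H,G)$ of
\textsc{Cleaning}$(\mathcal{C},\mathcal{C})$ with the same parameter and with
$|V(G)|\leq2^ds^{O(1)}$.
\end{theorem}

The first claim is easy. We may assume $n\geq2$. Set $q=n$ and
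$d=\lceil\log_2n\rceil$, and name the vertices of $G$ by distinct vectors of
$\Z^d$. If $x_1,\dots,x_k$ name $k$ distinct vertices, then let $G_x$ be $G$ without
the edges incident to these vertices. Otherwise, let $G_x$ be complete. These
conditions are expressed by formulas of polynomial length, and we can take $H_0$
to be $H$ together with $k$ isolated vertices. The second claim is proved in
Sect.~\ref{sect_guess}.

Theorem~\ref{main} shows that vertex deletions can simulate other kinds of
errors as well. For example, suppose that we ask whether at most $k$ edge
insertions and deletions turn $G$ into a copy of $H$. We name the vertex pairs by
vectors, leaving some vector unused, and we let $G_x$ be $G$ with the pairs named
by $x_1,\dots,x_k$ toggled. Hence this problem reduces to cleaning with the same
$k$. Our lower bounds need only the case $q=2$.

\begin{theorem}
\label{lower}
Let $\mathcal{C}$ be \textsl{Split}, or \Sub{r} for some fixed $r\geq1$.\\
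(1) \textsc{Cleaning}$(\mathcal{C},\mathcal{C})$ is W[SAT]-hard.\\
(2) Assuming SETH, there are no $k\geq3$ and $\varepsilon>0$ for which the
instances of \textsc{Cleaning}$(\mathcal{C},\mathcal{C})$ with parameter $k$ can be
solved in time $O(n^{k-\varepsilon})$.
\end{theorem}

\begin{proof}
If $q=2$ and $H_0$ is an edge, then \textsc{Guessed Isomorphism} asks whether a
single formula $\psi$ on $kd$ variables is satisfiable.

To prove (1), let $\varphi$ be a formula on the variables $z_1,\dots,z_N$, where
$N\geq2$, and let $k\in[N]$. Set $d=\lceil\log_2N\rceil$ and choose distinct vectors
$v_1,\dots,v_N\in\Z^d$. Let $\psi$ express that $x_1,\dots,x_k$ are distinct members
of $\{v_1,\dots,v_N\}$, and that $\varphi$ holds when each $z_h$ is replaced by
$\bigvee_{i\in[k]}(x_i=v_h)$. Then $\psi$ has polynomial length, and it is
satisfiable if and only if $\varphi$ has a satisfying assignment with exactly $k$
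true variables. As $2^d<2N$, Theorem~\ref{main} gives a polynomial time reduction
that preserves $k$.

To prove (2), suppose that such an algorithm exists, where w.l.o.g.\
$\varepsilon\leq1$. Fix $w$, and let $\psi$ be an instance of $w$-SAT with $\nu$
variables and no repeated clauses. We apply Theorem~\ref{main} with
$d=\lceil\nu/k\rceil$, so $s=\nu^{O(1)}$. Since $2\leq k-\varepsilon$, constructing
and solving the resulting instance takes time
$2^{d(k-\varepsilon)}\nu^{O(1)}=2^{(1-\varepsilon/k)\nu}\nu^{O(1)}$. The constant
$\varepsilon/k$ does not depend on $w$, contradicting SETH.
\qed
\end{proof}

Theorem~\ref{lower} is meaningful even if \textsc{Graph Isomorphism} turns out to
be polynomial time solvable. The next theorem, proved in Sect.~\ref{sect_cubic},
concerns a class on which isomorphism is already known to be easy.

\begin{theorem}
\label{cubic}
Assuming ETH, there is a $\delta>0$ such that for no $k\geq1/\delta$ can the
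instances of \textsc{Cleaning}$($\textsl{Subcubic, Subcubic}$)$ with parameter $k$
be solved in time $O(n^{\delta k})$. In particular, the problem has no
$f(k)n^{o(k)}$ time algorithm for any function $f$. The same holds for deciding
whether $H$ is isomorphic to a not necessarily induced subgraph of a subcubic
graph $G$ that has exactly $k$ more vertices and $k$ more edges than $H$.
\end{theorem}

\section{Guessing by deleting vertices}
\label{sect_guess}

Both of our reductions pass through the following intermediate problem. A
\emph{template} consists of a colored graph $F$, a set $P\subseteq V(F)$ of
\emph{ports} that is a union of color classes, and a nonempty set
$J_p\subseteq[k]\times[d]$ for each port $p$. We say that $p$ \emph{reads} the
variables indexed by $J_p$. We require that $J_p$ depends only on the color of
$p$, and that every block meets some $J_p$.

A \emph{labeling} is a function $\beta\colon P\to\Z$. Two labelings $\beta$ and
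$\beta'$ are \emph{equivalent}, if some $\rho\in\Aut(F)$ satisfies
$\beta'(\rho(p))=\beta(p)$ for every port $p$. An \emph{affine labeling} $\ell$ gives
each port $p$ an affine function $\ell_p$ over $\Z$ of the variables that it reads.
Substituting an assignment $x$ yields a labeling $\ell(x)$. Given a template, an
affine labeling $\ell$, and a labeling $\beta$, we want to know whether $\ell(x)$ is
equivalent to $\beta$ for some $x$.

In Sects.~\ref{sect_construction} and~\ref{sect_structure} we turn this question
into a cleaning problem for colored graphs. The idea is as follows. For block
$i$ there is one deletable vertex at each point of the cube $\Z^d$, and deleting
the vertex at $x_i$ selects the values of this block. To read the $j$-th bit, we
cut the cube into two halves along coordinate $j$. In each half, we add up bits
supplied by its vertices, using parity gadgets. The sum of the half containing
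$x_i$ has a missing term, and is therefore lost up to isomorphism. The sum of
the other half survives. Since translations of the cube exchange the two
halves, the graph retains the value of the surviving sum, but not which of the
two sums it was.

\subsection{The construction}
\label{sect_construction}

Let us fix a template.

{\bf Trees.}
For $t=(i,j)$, list the coordinates of $\Z^d$ starting with $j$ and continuing
with the others in increasing order. The binary tree $T_t$ has a node of depth
$h$ for each subcube of $\Z^d$ obtained by fixing the first $h$ coordinates in
this list, where $0\leq h\leq d$. The children of a subcube are the two subcubes
obtained by fixing the next coordinate. We denote the leaf $\{v\}$ by $(t,v)$.
The root of $T_t$ is called a \emph{fork}. Its children are the \emph{halves}
$\{v\mid v_j=0\}$ and $\{v\mid v_j=1\}$.

For each set $J$ occurring among the sets $J_p$, we fix a binary tree with leaf
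set $J$ (a single node if $|J|=1$), and we identify each leaf $t$ with the root of
$T_t$. Let $T_J$ be the resulting tree. Its inner nodes other than the forks are
called \emph{sum nodes}.

{\bf The skeleton.}
We obtain the graph $Y$ from $F$ by doing the following for each port $p$.
\begin{itemize}
\item For each node $u$ of $T_{J_p}$, we add two vertices $(p,u,0)$ and $(p,u,1)$,
called \emph{rails}. They are \emph{leaf rails} if $u$ is a leaf.
\item For each sum node $u$ with children $u'$ and $u''$, and each function
$f\colon\{u',u''\}\to\Z$, we add a vertex $(p,u,f)$, called a \emph{gate}. Its
neighbors are
\[
(p,u',f(u')),\qquad(p,u'',f(u'')),\qquad(p,u,f(u')+f(u'')).
\]
\item For each fork $u$, each child $u'$ of $u$, and each $a\in\Z$, we join
$(p,u,a)$ to $(p,u',a)$.
\item We join $p$ to $(p,u,1)$, where $u$ is the root of $T_{J_p}$.
\end{itemize}

{\bf Selectors.}
Let $M_i$ be the set of pairs $(p,t)$ such that $p\in P$, $t\in J_p$, and $t$ is in
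block $i$. A \emph{selector} of block $i$ is a triple $(i,v,z)$ with $v\in\Z^d$ and
$z\colon M_i\to\Z$. Its \emph{position} is $(i,v)$. We regard it as a vertex whose
neighbors are the leaf rails
\[
(p,(t,v),z(p,t)),\qquad (p,t)\in M_i.
\]
For a set $C$ of selectors, $Y+C$ denotes the graph obtained by adding these
vertices to $Y$. Let $\Sigma$ be the set of all selectors, and let $X=Y+\Sigma$.
The graph $X$ may be exponentially large. In this section it only serves the
analysis.

{\bf Colors.}
If a node $u$ has depth $h$ in $T_{J_p}$, then its rails have \emph{level} $2h+1$ and
its gates have level $2h+2$. The vertices of $F$ keep their colors, and all other
vertices get new ones. A leaf rail $(p,(t,v),a)$ is colored by the pair formed by
its level and the block of $t$. Every other rail or gate is colored by its level.
The selectors of each block form a color class of their own. Note that the
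color of a selector is determined by the colors of its neighbors.

\subsection{Some structural observations}
\label{sect_structure}

The graph $X$ has three kinds of automorphisms that we will use.
\begin{itemize}
\item {\bf Template automorphisms.} Each $\rho\in\Aut(F)$ extends to $X$, because
$J_{\rho(p)}=J_p$. We replace $p$ by $\rho(p)$ in the names of rails and gates, and
we map $(i,v,z)$ to $(i,v,z')$, where $z'(\rho(p),t)=z(p,t)$.
\item {\bf Translations.} Let $y$ be an assignment. For each $i$ and each $t$ in
block $i$, we translate the subcubes forming $T_t$ by $y_i$. This gives an
automorphism of each $T_J$, fixing the forks and the nodes above them. Rails and
gates move with their nodes, keeping their bits. The selector $(i,v,z)$ is
mapped to $(i,v+y_i,z)$, and $F$ is fixed.
\item {\bf Flips.} Let $p$ be a port, and let $\eta\colon V(T_{J_p})\to\Z$ vanish at
the root. Suppose that $\eta(u)=\eta(u')+\eta(u'')$ for each sum node $u$ and
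$\eta(u)=\eta(u')=\eta(u'')$ for each fork $u$, where $u'$ and $u''$ are the children
of $u$. We map $(p,u,a)$ to $(p,u,a+\eta(u))$, and we map $(p,u,f)$ to $(p,u,f')$,
where $f'$ is $f$ plus the restriction of $\eta$ to the children of $u$. In each
selector $(i,v,z)$, we add $\eta(t,v)$ to $z(p,t)$ for all $t$ with $(p,t)\in M_i$.
Everything else is fixed.
\end{itemize}
In each case it is immediate from the construction that edges and colors are
preserved. Let $\Gamma\leq\Aut(X)$ be the group generated by these maps.

\begin{mylemma}
\label{twogroup}
If $\Aut(F)$ is a 2-group, then so is $\Gamma$.
\end{mylemma}

\begin{proof}
The flips commute and have order at most 2, so they generate a 2-group.
Conjugating a flip by a translation or by a template automorphism gives a flip,
so this subgroup is normal in $\Gamma$. Translations commute with template
automorphisms, hence the quotient is a homomorphic image of
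$\Z^{kd}\times\Aut(F)$.
\qed
\end{proof}

A set of selectors is \emph{full}, if it has exactly one member in each
position. For a full set $B$ and an assignment $x$, let $B^x$ be obtained from $B$
by removing the $k$ selectors in the positions $(i,x_i)$. We say that a set $C$ of
this form is \emph{punctured at} $x$, and we define its \emph{value} to be the
labeling
\[
\val(C)(p)=\sum_{t=(i,j)\in J_p}\ \
\sum_{\substack{(i,v,z)\in C\\ v_j\neq x_t}}z(p,t).
\]
The inner sum runs over the half of $T_t$ that does not contain $x_i$. The next
lemma shows that the value, up to equivalence, is precisely what the graph
$Y+C$ retains of $C$.

\begin{mylemma}
\label{orbits}
If $C$ is punctured at $x$ and $C'$ is punctured at $x'$, then the following are
equivalent:\\
(a) $\val(C)$ and $\val(C')$ are equivalent labelings,\\
(b) $\gamma(C)=C'$ for some $\gamma\in\Gamma$,\\
(c) the colored graphs $Y+C$ and $Y+C'$ are isomorphic.
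\end{mylemma}

\begin{proof}
First we show that (a) implies (b). A template automorphism $\rho$ preserves
positions and satisfies $\val(\rho(C))(\rho(p))=\val(C)(p)$, so we may assume
$\val(C)=\val(C')$. The translation by $x+x'$ maps $C$ to a set punctured at $x'$.
It does not change the value, as it adds the same bit to both sides of the
condition $v_j\neq x_t$. Thus we may also assume $x=x'$.

We define a flip for each port $p$. Let $t=(i,j)\in J_p$. For $v\neq x_i$, let
$(i,v,z)\in C$ and $(i,v,z')\in C'$ be the selectors in position $(i,v)$, and set
$\eta(t,v)=z(p,t)+z'(p,t)$. Let $b_t$ be the sum of these bits over the half not
containing $x_i$. Neither set has a selector in position $(i,x_i)$, so we are
free to choose $\eta(t,x_i)$. We choose it such that the sum over the half
containing $x_i$ is also $b_t$. Now we extend $\eta$ towards the root, adding the
values of the children at each sum node. Both children of the fork of $T_t$
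receive $b_t$, and we give the fork the value $b_t$ as well. The root of $T_{J_p}$
receives
\[
\sum_{t\in J_p}b_t=\val(C)(p)+\val(C')(p)=0.
\]
Hence $\eta$ defines a flip. It changes $z(p,t)$ into $z'(p,t)$ in each selector of
$C$, and it does not affect the entries belonging to other ports. The product of
these flips over all ports maps $C$ to $C'$.

Clearly, (b) implies (c). To see that (c) implies (a), we evaluate $Y+C$ as a
monotone circuit. The \emph{inputs} of a rail or a gate are those neighbors that
are selectors, or are rails or gates of greater level. We declare every selector
of $C$ to be \emph{lit}. Proceeding by decreasing level, a rail is lit if it has a
lit input, and a gate is lit if both of its inputs are lit. This definition
refers only to edges and colors, so isomorphisms preserve being lit.

Fix a port $p$. We say that a node $u$ of $T_{J_p}$ \emph{carries} $a$ if $(p,u,a)$
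is lit and $(p,u,a+1)$ is not, and that $u$ is \emph{dark} if neither is lit. For
$t$ in block $i$, the leaf $(t,x_i)$ is dark, and any other leaf $(t,v)$ carries
$z(p,t)$, where $(i,v,z)\in C$. A sum node with a dark child is dark. If the
children of a sum node carry $a'$ and $a''$, then exactly one of its gates is lit,
and the node carries $a'+a''$. Therefore, the half of $T_t$ containing $x_i$ is
dark, and the other half carries the inner sum in the definition of $\val(C)(p)$.
The fork of $T_t$ carries this same bit, so the root of $T_{J_p}$ carries
$\val(C)(p)$. Thus $\val(C)(p)=1$ if and only if the unique rail adjacent to $p$ is
lit.

An isomorphism from $Y+C$ to $Y+C'$ restricts to some $\rho\in\Aut(F)$. By the
previous paragraph, $\val(C')(\rho(p))=\val(C)(p)$ for every port $p$.
\qed
\end{proof}

\begin{mylemma}
\label{program}
For every affine labeling $\ell$ there is a full set $B_\ell$ such that
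$\val(B_\ell^x)=\ell(x)$ for every assignment $x$.
\end{mylemma}

\begin{proof}
As $J_p\neq\emptyset$, we can write $\ell_p(x)=\sum_{t\in J_p}\lambda_{p,t}(x_t)$ with
functions $\lambda_{p,t}\colon\Z\to\Z$. In position $(i,v)$ we take the selector
given by
\[
z(p,t)=\begin{cases}
\lambda_{p,t}(1)&\text{if }v=(0,\dots,0),\\
\lambda_{p,t}(0)&\text{if }v=(1,\dots,1),\\
0&\text{otherwise.}
\end{cases}
\]
For $t=(i,j)$, the half $\{v\mid v_j\neq x_t\}$ contains exactly one of the two
constant vectors, namely $(0,\dots,0)$ if $x_t=1$, and $(1,\dots,1)$ if $x_t=0$. In
both cases, the sum over this half is $\lambda_{p,t}(x_t)$.
\qed
\end{proof}

Given $\ell$ and a labeling $\beta$, we regard $\beta$ as a constant affine
labeling, and we set
\[
B=B_\ell\qquad\text{and}\qquad A=B_\beta^{0},
\]
where $0$ is the all-zero assignment. Then $|B|=|A|+k$ and $\val(A)=\beta$.

\begin{mylemma}
\label{key}
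The following are equivalent:\\
(a) $\ell(x)$ is equivalent to $\beta$ for some assignment $x$,\\
(b) $\gamma(A)\subseteq B$ for some $\gamma\in\Gamma$,\\
(c) $Y+A\cong Y+B'$ for some $B'\subseteq B$.
\end{mylemma}

\begin{proof}
If (a) holds for $x$, then Lemmas~\ref{orbits} and~\ref{program} give a
$\gamma\in\Gamma$ with $\gamma(A)=B^x$, proving (b). Taking $B'=\gamma(A)$ shows that
(b) implies (c). If (c) holds, then the colors force $B'$ to contain exactly
$2^d-1$ selectors of each block. Hence $B'=B^x$ for some $x$, and the same two
lemmas yield (a).
\qed
\end{proof}

\subsection{The proof of Theorem~\ref{main}}

It remains to prove claim (2). Given an instance of \textsc{Guessed
Isomorphism}, we construct a template, apply Lemma~\ref{key}, and then remove
the colors.

{\bf The template.}
For each pair $e\subseteq[q]$, let $\pi_{e,1},\dots,\pi_{e,L}$ be the functions
obtained from $\psi_e$ by Theorem~\ref{barrington}. By appending identities, we
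may assume that the length $L=s^{O(1)}$ is positive and is the same for all $e$.
The graph $F$ has the following vertices:
\begin{itemize}
\item the elements of $[q]$,
\item a vertex $e$ for each pair $e\subseteq[q]$, adjacent to its two elements,
\item a vertex $(e,h,a)$ for each pair $e$, $0\leq h\leq L$, and $a\in[5]$, which is
adjacent to $e$ if $h=0$,
\item a port $(e,h,a,b)$ for each pair $e$, $h\in[L]$, and $a,b\in[5]$, adjacent to
$(e,h-1,a)$ and $(e,h,b)$.
\end{itemize}
The elements of $[q]$, the pairs, and the ports form three color classes. Using
further colors, $(e,h,a)$ is colored by $h$ if $0<h<L$, and by $(h,a)$ if
$h\in\{0,L\}$. Every port reads all variables.

The automorphisms of $F$ are given by an arbitrary permutation $\tau$ of $[q]$
together with arbitrary permutations $\rho_{e,h}\in S_5$ for $0\leq h\leq L$,
subject to $\rho_{e,0}=\rho_{e,L}=\id$. Such an automorphism maps $(e,h,a)$ to
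$(\tau(e),h,\rho_{e,h}(a))$, and it maps the port $(e,h,a,b)$ to
$(\tau(e),h,\rho_{e,h-1}(a),\rho_{e,h}(b))$.

For $p=(e,h,a,b)$, let $\ell_p(x)=1$ if and only if $\pi_{e,h}(x)$ maps $a$ to $b$.
This function depends on at most one variable, so it is affine. Let
$\pi'_{e,h}=\sigma$ if $h=1$ and $e\in E(H_0)$, and let $\pi'_{e,h}=\id$ otherwise. We
set $\beta(p)=1$ if and only if $\pi'_{e,h}$ maps $a$ to $b$.

An automorphism as above carries $\ell(x)$ to $\beta$ if and only if
\[
\rho_{e,h}\,\pi_{e,h}(x)=\pi'_{\tau(e),h}\,\rho_{e,h-1}
\qquad\text{for every $e$ and every $h\in[L]$.}
\]
Given $\tau$ and $\rho_{e,0}=\id$, these equations determine
$\rho_{e,1},\dots,\rho_{e,L}$ one after the other. The requirement $\rho_{e,L}=\id$
then becomes
\[
\pi_{e,L}(x)\cdots\pi_{e,1}(x)=\pi'_{\tau(e),L}\cdots\pi'_{\tau(e),1}.
\]
The left side is $\sigma$ if $e\in E(G_x)$, the right side is $\sigma$ if
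$\tau(e)\in E(H_0)$, and each side is $\id$ otherwise. Therefore, $\ell(x)$ is
equivalent to $\beta$ if and only if $G_x\cong H_0$. So the answer to our instance
is positive if and only if (c) of Lemma~\ref{key} holds.

There are $25L\binom q2$ ports, and each tree $T_{J_p}$ has $O(kd2^d)$ nodes and
depth at most $kd+d$. Thus $Y$ has $2^ds^{O(1)}$ vertices and edges, and $s^{O(1)}$
colors. We number its colors by $1,2,\dots$, and write $c(y)$ for the color of $y$.
Every selector has degree $\Delta=d|P|\geq25\binom q2$, and $|B|=k2^d$.

{\bf Split graphs.}
For a set $C$ of selectors, we build an uncolored split graph $\Sp(C)$ as follows.
We take a clique $K$ on $V(Y)$, and we add the selectors of $C$ with their edges.
For each edge of $Y$ we add a new vertex adjacent to its two endpoints, and to
each $y\in K$ we attach $c(y)$ pendant vertices. Let $H=\Sp(A)$ and $G=\Sp(B)$. The
parameter of $(H,G)$ is $k$. If $Y+A\cong Y+B'$ for some $B'\subseteq B$, then
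$H\cong\Sp(B')$, so $B\setminus B'$ is a solution.

Conversely, let $\phi$ be an isomorphism from $H$ to an induced subgraph of $G$.
In both graphs, the vertices of $K$ have degree at least $|K|-1$. All other
vertices have degree $1$, $2$, or $\Delta$, and $2<\Delta\leq|K|/2<|K|-1$, as a
selector is adjacent to at most half of the rails. Hence $\phi(K)=K$. It follows
that $\phi$ preserves the degree of each vertex outside $K$. So $\phi$ permutes the
pendant vertices, permutes the vertices representing edges of $Y$, and maps $A$
onto some $B'\subseteq B$. Thus $\phi$ preserves the colors and the edges of $Y$.
It also preserves the colors of the selectors, since these are determined by
their neighbors. This gives $Y+A\cong Y+B'$.

{\bf Subdivided graphs.}
Let $C$ be a subset of a full set, so each leaf rail has at most one neighbor in
$C$. We obtain $\Sd(C)$ from the uncolored $r$-subdivision of $Y+C$ by attaching
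pendant paths. Each $y\in V(Y)$ gets three paths with $r+c(y)$ new vertices each.
Each leaf rail without a neighbor in $C$ gets one more path, with $r$ new
vertices. By prolonging the pendant paths we can reach an $r$-subdivision, so
$\Sd(C)$ is in \Sub{r}. The last rule ensures that
$\Sd(C)-S\cong\Sd(C\setminus S)$ for all $S\subseteq C$.

The colored graph $Y+C$ determines $\Sd(C)$ up to isomorphism, and it can be
recovered from $\Sd(C)$. Indeed, its vertices are the vertices of degree at
least three, and its edges correspond to the paths between them whose inner
vertices have degree two. The selectors are those among them that have no
pendant path, and the color of each $y\in V(Y)$ is given by its longest pendant
path. Hence $\Sd(C)\cong\Sd(C')$ if and only if $Y+C\cong Y+C'$.

Let $H=\Sd(A)$ and $G=\Sd(B)$. All full sets yield the same number of vertices and
of edges, so $G$ has $k$ more vertices and $k\Delta$ more edges than $H$. Every
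vertex of $G$ outside $B$ has degree at most $\max\{q+2,13\}<\Delta$. Therefore, a
solution must consist of $k$ selectors. By the previous paragraph, a set
$S\subseteq B$ is a solution if and only if $Y+A\cong Y+(B\setminus S)$.

In both cases, $(H,G)$ has a solution if and only if (c) of Lemma~\ref{key}
holds. The graphs have $2^ds^{O(1)}$ vertices. They are built from $Y$, $A$, and $B$
alone, so they can be written down in time $4^ds^{O(1)}$. This proves
Theorem~\ref{main}.
\qed

\section{The subcubic case}
\label{sect_cubic}

The selectors have large degree, so for Theorem~\ref{cubic} we use them
differently. We choose a template for which the whole graph $X$ is small. Both
input graphs will encode $X$, and the sets $A$ and $B$ will be marked by pendant
vertices. The degrees of $X$ have to be reduced without destroying the
automorphisms in $\Gamma$, and this is possible when $\Gamma$ is a 2-group.

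\subsection{Reducing the degrees}

The following lemma uses the recursion on orbits and halves from Luks'
algorithm \cite{luks}.

\begin{mylemma}
\label{invariant_tree}
Given generators of a 2-group $\Lambda$ acting on a nonempty set $\Omega$, we can
find in polynomial time a binary tree with leaf set $\Omega$ such that the action
of each element of $\Lambda$ extends to an automorphism of this rooted tree.
\end{mylemma}

\begin{proof}
We identify each node with the set of leaves below it, so we need a tree that is
$\Lambda$-invariant as a family of sets. The case $|\Omega|=1$ is trivial. If
$\Lambda$ is not transitive, then we recurse on one orbit and on its complement,
and we join the two trees by a new root.

Otherwise, let $\{\Omega_1,\Omega_2\}$ be an invariant partition into two halves,
let $\Lambda'$ be the subgroup fixing both, and pick
$\lambda\in\Lambda\setminus\Lambda'$. We recursively find a $\Lambda'$-invariant
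tree $R$ on $\Omega_1$, and we join $R$ and $\lambda(R)$ by a new root. As $\Lambda'$
is normal in $\Lambda$, it also preserves $\lambda(R)$. As $\lambda^2\in\Lambda'$,
the element $\lambda$ exchanges the two trees. Hence the result is
$\Lambda$-invariant. There are fewer than $2|\Omega|$ recursive calls in total.
\qed
\end{proof}

\begin{mylemma}
\label{degrees}
Suppose that we are given a colored graph $X$ of minimum degree at least two,
generators of a 2-group $\Gamma\leq\Aut(X)$, and sets $A,B\subseteq V(X)$ with
$|B|=|A|+k$. Then we can construct in polynomial time subcubic graphs $H$ and $G$,
where $G$ has $k$ more vertices and $k$ more edges than $H$, with the following
properties.\\
(1) If $\gamma(A)\subseteq B$ for some $\gamma\in\Gamma$, then $H$ is isomorphic to an
induced subgraph of $G$.\\
(2) If $H$ is isomorphic to a subgraph of $G$, then $\alpha(A)\subseteq B$ for some
$\alpha\in\Aut(X)$.
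\end{mylemma}

\begin{proof}
We pick a vertex $v$ from each orbit of $\Gamma$, and we apply
Lemma~\ref{invariant_tree} to the stabilizer of $v$ acting on the edges incident
to $v$. Let $R_v$ be the resulting tree. For the other vertices of the orbit we
set $R_{\gamma(v)}=\gamma(R_v)$, which is well defined by the invariance of $R_v$.
Let $Z$ consist of disjoint copies of the trees $R_v$ for $v\in V(X)$, together
with one \emph{link} for each edge $e=uv$ of $X$, joining the leaf $e$ of $R_u$ to
the leaf $e$ of $R_v$. Roots and leaves have degree two in $Z$, all other nodes
have degree three, and no root is a leaf. Each $\gamma\in\Gamma$ induces an
automorphism of $Z$ that maps the rooted tree $R_v$ to $R_{\gamma(v)}$.

Number the colors of $X$ by $1,2,\dots$, and let $c(v)$ be the color of $v$. For
$C\subseteq V(X)$, we obtain $Z(C)$ from $Z$ as follows. We attach a pendant vertex
to each leaf. To the root of $R_v$ we attach a pendant path with $c(v)+1$ new
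vertices. If $v\in C$, then we also attach a pendant vertex, the \emph{mark} of
$v$, to the first new vertex of this path. The graphs $H=Z(A)$ and $G=Z(B)$ are
subcubic and have the required sizes. If $\gamma(A)\subseteq B$, then
$H\cong Z(\gamma(A))$, and this graph is obtained from $G$ by deleting $k$ marks.
This proves (1).

To see (2), let $\phi$ be an isomorphism from $H$ to a subgraph of $G$. Every
subgraph of $G$ with minimum degree at least two is contained in $Z$. Hence $\phi$
maps $Z$ into $Z$, and by finiteness it restricts to an automorphism of $Z$.
Consequently, the tree hanging from a vertex $z\in V(Z)$ in $H$ is mapped into the
tree hanging from $\phi(z)$ in $G$. The height of the tree hanging from $z$ is the
same in $H$ and in $G$: it is $1$ for a leaf, $c(v)+1\geq2$ for the root of $R_v$,
and $0$ otherwise. The permutation $\phi$ of $V(Z)$ cannot decrease any of these
heights, so it preserves all of them.

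Thus $\phi$ maps leaves to leaves, and roots to roots. The links are exactly the
edges of $Z$ between two leaves, so $\phi$ permutes the links and the trees $R_v$.
It therefore induces an automorphism $\alpha$ of $X$, which preserves the colors
because the heights are preserved. If $v\in A$, then the first new vertex of the
path attached to $R_v$ has degree three, and so does its image. This means
$\alpha(v)\in B$.
\qed
\end{proof}

\subsection{The proof of Theorem~\ref{cubic}}

Fix $k$, and consider an instance of 3-SAT with $m$ clauses. By repeating
literals and adding fewer than $k$ copies of a clause, we may assume that each
clause has three literals and that $k$ divides $m$.

{\bf Equations.}
We introduce a variable over $\Z$ for each of the $3m$ occurrences of the original
variables, and one more variable for each clause. If $y$ and $y'$ belong to
consecutive occurrences of the same original variable, then we write the
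equation $y\cdot1=y'$. For a clause with extra variable $u$, let $l_1,l_2,l_3$ be its
literals, regarded as affine functions of their occurrence variables. We write
\[
(1+l_1)(1+l_2)=u\qquad\text{and}\qquad u(1+l_3)=0.
\]
This system is solvable if and only if the formula is satisfiable. It has $4m$
variables, each appearing in at least one and at most three equations. Every
equation has the form $g_1g_2=g_3$ with affine functions $g_1,g_2,g_3$, and involves
at most three variables. We divide the variables into $k$ blocks of size
$d=4m/k$.

{\bf The template.}
For each equation, $F$ has a component that is a complete binary tree with four
leaves. Its vertices are colored by their depth, using colors that appear in no
other component. The leaves are ports, and they read the variables of the
equation. The affine labeling $\ell$ gives them the functions
\[
g_3,\qquad g_1+g_3,\qquad g_2+g_3,\qquad1+g_1+g_2+g_3.
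\]
If $g_3=g_1g_2$ holds under an assignment, then these four values equal $g_1g_2$,
$g_1(1+g_2)$, $(1+g_1)g_2$, and $(1+g_1)(1+g_2)$, so exactly one of them is $1$.
Otherwise all four are complemented, and exactly three of them are $1$. Let
$\beta$ assign $1$ to exactly one leaf of each component.

The automorphism group of a component has order $8$ and is transitive on its
leaves, and $\Aut(F)$ is the direct product of these groups. Hence $\ell(x)$ is
equivalent to $\beta$ if and only if $x$ solves the system.

{\bf Correctness.}
Let $X$, $\Gamma$, $A$, and $B$ be as in Sect.~\ref{sect_guess}. By
Lemma~\ref{twogroup}, $\Gamma$ is a 2-group. We have $4d\leq|M_i|\leq12d$ for each
block $i$, so selectors have degree at least four. Each port has a neighbor in
$F$ and an adjacent rail. Each leaf rail is adjacent to a selector and to a rail
or gate of the parent node. All remaining vertices clearly have degree at least
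two as well. So we can apply Lemma~\ref{degrees} to obtain $H$ and $G$.

If the formula is satisfiable, then Lemma~\ref{key} gives a $\gamma\in\Gamma$ with
$\gamma(A)\subseteq B$, so $H$ is isomorphic to an induced subgraph of $G$.
Conversely, if $H$ is isomorphic to any subgraph of $G$, then $\alpha(A)\subseteq B$
for some $\alpha\in\Aut(X)$. As $\alpha$ preserves the colors, it maps $Y$ to itself.
Hence $Y+A\cong Y+\alpha(A)$, and the formula is satisfiable by Lemma~\ref{key}.
Thus the reduction is correct for both problems in the theorem.

{\bf Running time.}
We have $|V(Y)|=O(m2^d)$ and $|\Sigma|\leq k2^{13d}$. Generators for the template
automorphisms and the translations can be written down directly. The flips at a
port are the solutions of a homogeneous linear system, so generators for them
can be found by Gaussian elimination. As $k\leq m$, there is an absolute constant
$c$ such that both the time needed for the reduction and $n=|V(G)|$ are
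$O((m2^d)^c)$.

Let $\varepsilon$ be the constant provided by ETH, and let
$\delta=\varepsilon/(5c)$. If $\delta k\geq1$ and the instances with parameter $k$
can be solved in time $O(n^{\delta k})$, then 3-SAT can be solved in time
\[
O\big((m2^d)^{c\delta k}\big)=O\big(m^{c\delta k}\,2^{4\varepsilon m/5}\big)
=O(2^{\varepsilon m}).
\]
This contradiction proves Theorem~\ref{cubic}.
\qed

\section{Cleaning a cograph}
\label{sect_cograph}

A graph is \emph{$Q$-free}, if it has no induced subgraph isomorphic to $Q$. Let
$P_4$ be the path on four vertices. The $P_4$-free graphs are called
\emph{cographs}. In this section, we complement Theorem~\ref{lower} by a simple
algorithm for cographs, and obtain the following dichotomy.

\begin{theorem}
\label{dichotomy}
Let $\mathcal{C}$ be the class of $Q$-free graphs. If $Q$ is an induced subgraph of
$P_4$, then \textsc{Cleaning}$(\mathcal{C},\mathcal{C})$ can be solved in time
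$k^{O(k)}n^{O(1)}$. Otherwise, it is W[SAT]-hard.
\end{theorem}

\begin{proof}
If both $Q$ and its complement are forests, then counting the edges gives
$|V(Q)|\leq4$, and inspection shows that $Q$ is an induced subgraph of $P_4$. So in
the second case, one of these two graphs contains a cycle. If $Q$ does, then
$\mathcal{C}$ contains \Sub{r} for $r=|V(Q)|$, and Theorem~\ref{lower} applies.
Otherwise we complement both input graphs, which does not change the solutions.

In the first case, $H$ and $G$ are cographs. We use that cographs are closed under
complementation, that their isomorphism can be tested in polynomial time, and
that a connected cograph with at least two vertices has a disconnected
complement \cite{cographs}. If $k=0$, then we test isomorphism, and if $H$ has no
vertices, then we accept. Otherwise, by complementing both graphs if necessary,
we may assume that $G$ has components $G_1,\dots,G_m$ with $m\geq2$. We apply the
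first applicable rule below.

{\bf Rule 1. Isomorphic components.}
If some $G_i$ is isomorphic to a component $K$ of $H$, then we delete both and
start again. This rule is taken from \cite{ms-interval}, and it is valid for all
graphs. A solution of the new instance is clearly a solution of the old one.
Conversely, let $S$ be a solution of the old instance. If $S$ meets $G_i$, then the
component of $G-S$ corresponding to $K$ lies outside $G_i$, because of its size.
We can move the deletions from $G_i$ to this copy of $G_i$ without changing $G-S$
up to isomorphism. Hence we may assume that $S$ avoids $G_i$, and then it solves
the new instance.

{\bf Rule 2. Branching.}
Since Rule 1 does not apply, every solution meets every $G_i$. We reject if
$m>k$. If $G_i$ has one vertex, then let $N_i=V(G_i)$. Otherwise, let $N_i$ consist
of two vertices from different components of the complement of $G_i$. These are
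adjacent, and each other vertex of $G_i$ is adjacent to at least one of them. We
recursively solve $(H,G-v)$ for each of the at most $2k$ vertices
$v\in N_1\cup\dots\cup N_m$.

It remains to look for a solution $S$ avoiding these vertices. For such an $S$,
every $G_i-S$ is nonempty and connected, so $H$ must have exactly $m$ components
$H_1,\dots,H_m$. Moreover, $1\leq|S\cap V(G_i)|\leq k-1$ for each $i$. If $H$ has $m$
components, then we recursively solve all instances $(H_j,G_i)$ whose parameter
lies in this range, and we check whether the solvable pairs contain a perfect
matching between the components of $H$ and those of $G$. We accept if they do, or
if one of the instances $(H,G-v)$ was solvable.

Rule 1 shrinks the input without branching. Rule 2 makes at most $k^2+2k$
recursive calls, each with a smaller parameter. This gives the claimed running
time.
\qed
\end{proof}

\end{document}
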